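\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\R{\mathbb R}
\def\spt{\operatorname{spt}}
\def\step#1#2{\par\smallskip\noindent{\underline{\it Step~#1.}}\emph{ #2}\par\noindent}
\def\maintheorem#1#2#3{\par\medskip\noindent{\bf Theorem~#1}~(#2).~{\it #3}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetry and phases for a flocking energy]{On the symmetry of minimizers and the liquid--solid transition for a non-local flocking energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the flocking model of Burchard, Choksi and Topaloglu, in which an attractive--repulsive energy is minimized among densities $0\le f\le 1$ of given mass. For Coulomb repulsion in dimension $N\geq 3$ and attraction $|x|^\beta$, we prove that for every $\beta>0$ and every mass the minimizer is radial and unique up to translations, and we determine the phase diagram. As Frank and Lieb expected, an intermediate phase between the liquid and the solid one occurs exactly when $\beta\neq 2$, and a single mass threshold separates non-existence from existence of optimal sets. We compute this threshold and show that optimal sets are always balls. The main tool is a symmetrization which preserves the Coulomb energy and the density constraint, and lowers every radial subharmonic attraction. We also prove, for all $\beta>0$, the conjecture of Frank and Lieb that no optimal set exists when the repulsion is $|x|^{-\alpha}$ with $N-1\leq\alpha<N$.
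\end{abstract}

\maketitle

\section{Introduction}

A simple variational model for a flock was proposed by Burchard, Choksi and Topaloglu in~\cite{BCT}. Individuals repel each other at short distance, attract each other at long distance, and cannot be packed beyond a maximal density. Thus one minimizes
\[
\E(f)=\iint_{\R^N\times\R^N}\bar g(y-x)f(x)f(y)\,dy\,dx
\]
in the class $\A_m=\{f\in L^1(\R^N):\,0\le f\le 1,\ \int f=m\}$, where
\begin{equation}\label{prototype}
\bar g(x)=|x|^{-\alpha}+|x|^\beta,\qquad 0<\alpha<N,\quad\beta>0\,.
\end{equation}
This is the relaxation of the problem of minimizing $\E(\chi_E)$ among sets of volume $m$. The two terms of the kernel react in opposite ways to the symmetric decreasing rearrangement, which therefore does not decide whether minimizers are radial.

The basic case is the Coulomb one, $\alpha=N-2$. For $N=3$, Frank and Lieb proved in~\cite{FL1} that minimizers are \emph{liquid} ($|\{f=1\}|=0$) for small mass and \emph{solid} ($|\{f=1\}|=m$) for large mass. Hence optimal sets do not exist below one threshold and do exist above another. They left three questions open.
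\begin{itemize}
\item[(i)] Is there an \emph{intermediate} phase, where $0<|\{f=1\}|<m$? It is absent for $\beta=2$, and they believed this to be exceptional.
\item[(ii)] Do the two thresholds for the problem among sets coincide? They conjectured that they do.
\item[(iii)] Are optimal sets always spherically symmetric? See also~\cite[Remarks~2\,(2)]{FL2}.
\end{itemize}
In his survey~\cite[Section~3]{Fr}, Frank asks more generally whether optimal densities can break the symmetry, and whether their support is convex. The purpose of this paper is to answer these questions for the Coulomb repulsion, for all $N\geq 3$, $\beta>0$ and $m>0$.

Let us recall what is known. The case $\beta=2$ is solved in~\cite{BCT}. For $2\le\beta\le 4$ the energy is strictly convex once the barycenter is fixed, as Lopes showed in~\cite{Lop}. This gives uniqueness and symmetry, and for $N=3$, $\beta=4$ he found the three phases explicitly. For any $\beta>0$ and $\alpha<N-1$, balls are the only minimizers if the mass is large enough~\cite{FL2}. The threshold for the stability of the ball is computed in~\cite{BoCT}, and in general it is not the threshold for minimality. Recently Luo and Wei~\cite{LW} found the sharp threshold for sets when $\beta=2$ and $\alpha>N-2$. Without the constraint $f\le 1$, equilibria supported on a ball are studied in~\cite{FH}, and the convexity method is pushed slightly beyond $2\le\beta\le4$ in~\cite{Shu}. To our knowledge, (i)--(iii) were open for every $\beta\notin[2,4]$.

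Our starting point is an idea of Carazzato and Pratelli~\cite{CP}, who use the subharmonicity of the kernel outside the origin in place of the convexity of the energy (see also~\cite{CS}). The potential is then subharmonic wherever there is no mass. This rules out holes in the support, and leads to a bound on the density. For $N\geq2$ the exclusion of holes is carried out within the radial class. We show that, for the Coulomb repulsion, the same hypothesis also forces minimizers to be radial, and makes the radial problem convex in suitable variables.

Unless stated otherwise, $N\ge3$ and $\bar g=G+W$, where $G(x)=|x|^{2-N}$ and $W$ satisfies the following assumption.
\begin{itemize}
\item[{\bf(H)}] The function $W:\R^N\to[0,+\infty)$ is radial and continuous, $W(0)=0$, and $W(x)\to+\infty$ as $|x|\to\infty$. In $\R^N\setminus\{0\}$ it is of class ${\rm C}^2$ and $\Delta W>0$.
\end{itemize}
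Every power $|x|^\beta$ with $\beta>0$ satisfies {\bf(H)}. For a kernel $F$ we write $\E_F(\mu,\nu)=\iint F(y-x)\,d\mu(x)\,d\nu(y)$ and $\E_F(\mu)=\E_F(\mu,\mu)$. We denote by $B_r$ the open ball of radius $r$ centered at $0$, and set $\omega_N=|B_1|$. The first result is the symmetrization on which the symmetry of minimizers rests.

\maintheorem{A}{A symmetrization preserving the Coulomb energy}{For every bounded, compactly supported $f\geq0$ there is a radial, compactly supported $f^\#\geq 0$ such that
\[
\int f^\#=\int f\,,\qquad \|f^\#\|_{L^\infty}\le\|f\|_{L^\infty}\,,\qquad \E_G(f^\#)=\E_G(f)\,,
\]
and $\E_W(f^\#)\le\E_W(f)$ for every $W$ satisfying {\bf(H)}. The last inequality is strict unless $f$ is radial around some point.}

To construct $f^\#$, we write $f$ as a superposition of equilibrium measures of nested compact sets, and replace each set by the sphere with the same capacity. The second result applies this to the flocking problem.

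\maintheorem{B}{Uniqueness and radiality of optimal densities}{Let $W$ satisfy {\bf(H)}. For every $m>0$ the energy $\E$ has, up to translations, exactly one minimizer $f_m$ in $\A_m$. It is radial, and its support is a closed ball.}

For powers we can describe how $f_m$ depends on the mass. Let
\begin{equation}\label{defPhi}
\Phi=\int_{B_1}|{\rm e}_1-y|^\beta\,dy=\frac{2^{N+\beta}\,\pi^{\frac{N-1}2}\,\Gamma\big(\frac{N+\beta+1}2\big)}{(N+\beta)\,\Gamma\big(N+\frac\beta2\big)}\,,
\end{equation}
and define $m_2=\omega_NR_2^N$ by
\begin{equation}\label{defm2}
R_2^{N+\beta-2}=\begin{cases}
\dfrac{2(N-2)(N+\beta-1)\,\omega_N}{\beta(N+\beta)\,\Phi}&\text{if }0<\beta\le2\,,\\[12pt]
\dfrac{(N-2)(N+\beta)\,\omega_N}{2\big((N+\beta)\Phi-N\omega_N\big)}&\text{if }\beta>2\,.
\end{cases}
\end{equation}

\maintheorem{C}{The three phases}{Let $\bar g(x)=|x|^{2-N}+|x|^\beta$ with $\beta>0$. There is $m_1\in(0,m_2]$, with $m_1=m_2$ if and only if $\beta=2$, such that the following holds.
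\begin{enumerate}
\item If $m\le m_1$, then $f_m=\frac m{m_1}f_{m_1}$. Moreover $f_m<1$ a.e., unless $\beta=2$ and $m=m_1$.
\item If $m_1<m<m_2$, there are radii $0<a<R$ such that $\spt f_m=\overline{B_R}$ and, up to null sets, $\{f_m=1\}$ is the core $B_a$ when $\beta<2$, and the shell $B_R\setminus B_a$ when $\beta>2$. The density jumps across $\partial B_a$.
\item If $m\ge m_2$, then $f_m$ is the characteristic function of a ball.
\end{enumerate}
Among sets of volume $m$ there is no minimizer if $m<m_2$, and the minimizers are exactly the balls if $m\geq m_2$.}

This settles (i), (ii) and (iii). Frank also asks in~\cite{Fr} whether minimizers are concave on their support for $\beta<2$ and convex for $\beta>2$. Because of the jump, in the intermediate phase they are neither.

\begin{remark}[The three-dimensional case]
For $N=3$, the number $R_2^{\beta+1}$ equals
\[
\frac{(\beta+2)(\beta+4)}{3\beta\,2^{\beta+1}}\quad\text{if }\beta\le2\,,\qquad\quad \frac{(\beta+3)(\beta+4)}{6\,(2^{\beta+2}-\beta-4)}\quad\text{if }\beta\geq2\,.
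\]
\end{remark}

The last result deals with stronger repulsions. Frank and Lieb showed that for $N-1\le\alpha<N$ balls are never critical, and suggested that minimizers are then never characteristic functions~\cite[Remarks~2\,(3)]{FL2}. This is proved for $\beta=2$ in~\cite{LW}, and the case of small mass is discussed in~\cite[Remark~3.16]{CP}. A short argument, independent of Theorem~A, gives it for all $\beta$ and $m$.

\maintheorem{D}{Non-existence of optimal sets}{Let $N\geq2$, and let $\bar g$ be as in~\eqref{prototype} with $N-1\le\alpha<N$ and $\beta>0$. For every $m>0$, no minimizer of $\E$ in $\A_m$ is a characteristic function, and there is no minimizer among sets of volume $m$.}

We do not address the symmetry of minimizers for $\alpha\neq N-2$, since Theorem~A relies on the harmonicity of $G$.

The paper is organized as follows. Theorem~A is proved in Section~\ref{sec:A}, after the main geometric estimate (Section~\ref{ss:three}) and the decomposition into layers (Section~\ref{ss:layers}). Section~\ref{sec:B} studies the potential, the support and the radial problem, and proves Theorem~B. Theorems~C and~D are proved in Sections~\ref{sec:C} and~\ref{sec:D}.

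\section{The proof of Theorem~A}\label{sec:A}

This section is the core of the paper. We first compare equilibrium measures with spheres, and then reduce a general density to equilibrium measures.

\subsection{Equilibrium measures and subharmonic kernels}

The Newtonian potential of a measure $\mu$ is $U_\mu=G*\mu$, so that $-\Delta U_\mu=c_N\mu$ with $c_N=N(N-2)\omega_N$. We call $\sigma_r$ the uniform probability measure on $\partial B_r$. By Newton's theorem, $U_{\sigma_r}=\min\{G,r^{2-N}\}$.

On a non-polar compact set $K$ there is a unique probability measure $\mu_K$ minimizing $\E_G$. We define $r(K)$ by $\E_G(\mu_K)=r(K)^{2-N}$, so $r(K)$ is the radius of the ball with the same capacity as $K$. We use the following classical facts, see~\cite{AG,Lan}.
\begin{itemize}
\item[(P1)] $U_{\mu_K}\le r(K)^{2-N}$ in $\R^N$, with equality on $K$ outside a polar set. Measures of finite energy do not charge polar sets.
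\item[(P2)] Let $h_K$ be the infimum of the non-negative superharmonic functions on $\R^N$ which are at least $1$ on $K$. Then $h_K=r(K)^{N-2}U_{\mu_K}$ a.e. If $K$ is polar, then $h_K=0$ a.e.
\item[(P3)] Let $K^\delta$ be the closed $\delta$-neighborhood of $K$. Being a union of closed balls, it is regular, that is, $U_{\mu_{K^\delta}}$ is continuous in $\R^N$ and constant on $K^\delta$. As $\delta\searrow0$ one has $r(K^\delta)\to r(K)$, and $\mu_{K^\delta}\to\mu_K$ weakly*.
\end{itemize}

The subharmonicity of $W$ enters through a representation formula. Write $W(x)=w(|x|)$. By {\bf(H)} the function $r^{N-1}w'(r)$ is increasing, and its limit at $0$ must vanish because $w$ is bounded near $0$. So $\Delta W$ is locally integrable and is the distributional Laplacian of $W$. Moreover $r^{N-1}w'(r)=(N-2)\int_0^r\kappa$, where $\kappa(R)=R^{N-1}\Delta W(R{\rm e}_1)/(N-2)>0$. Integrating once more, we get
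\begin{equation}\label{repr}
W=\int_0^\infty W_R\,\kappa(R)\,dR\,,\qquad W_R:=(R^{2-N}-G)^+=R^{2-N}-U_{\sigma_R}\,.
\end{equation}

\subsection{The main geometric estimate}\label{ss:three}

For probability measures $\nu_1,\nu_2,\nu_3$ we consider the symmetric expression
\[
\Lambda(\nu_1,\nu_2,\nu_3)=(G*\nu_1*\nu_2*\nu_3)(0)=\int U_{\nu_3}(-x)\,d(\nu_1*\nu_2)(x)\,.
\]
It has the following continuity property.
\begin{itemize}
\item[$(*)$] If the measures $\nu_i^n$ are supported in a fixed ball, and their potentials are continuous and converge uniformly to $U_{\nu_i}$, then $\Lambda(\nu_1^n,\nu_2^n,\nu_3^n)\to\Lambda(\nu_1,\nu_2,\nu_3)$.
\end{itemize}
Indeed, taking Laplacians gives $\nu_i^n\to\nu_i$ weakly*, and one can pass to the limit in the last integral. For $s\in(0,\infty)^3$ we set
\[
T^*(s)=\Lambda(\sigma_{r_1},\sigma_{r_2},\sigma_{r_3})\,,\qquad\text{where } r_i^{2-N}=s_i\,.
\]
The next result is an analogue of the Riesz rearrangement inequality, with capacity in place of volume. Its proof follows the level sets of the potentials out to infinity, where they become round. For a single harmonic function, this is the scheme of the monotonicity formulas of Colding~\cite{Col} and of Agostiniani and Mazzieri~\cite{AM}.

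\begin{prop}\label{three}
The function $T^*$ is concave. Moreover, for any three non-polar compact sets $K_1,K_2,K_3$,
\begin{equation}\label{riesz}
\Lambda(\mu_{K_1},\mu_{K_2},\mu_{K_3})\le\Lambda(\sigma_{r(K_1)},\sigma_{r(K_2)},\sigma_{r(K_3)})\,.
\end{equation}
\end{prop}
\begin{proof}
Since $G$ is positive and lower semicontinuous, $\Lambda$ is weakly* lower semicontinuous, while $T^*$ is continuous by $(*)$. By (P3) we may then assume that $u_i=U_{\mu_{K_i}}$ is continuous and equals $\bar s_i=r(K_i)^{2-N}$ on $K_i$.

For $0<s\le\bar s_i$, the function $\min\{u_i,s\}$ is superharmonic and coincides with $u_i$ near infinity. Hence it is the potential of a probability measure $\mu_i^s$ supported in the compact set $\{u_i\geq s\}$. On $Q=\prod_i(0,\bar s_i]$ we define
\[
T(s_1,s_2,s_3)=\Lambda(\mu_1^{s_1},\mu_2^{s_2},\mu_3^{s_3})\,,
\]
which is continuous by $(*)$.

\step{I}{The function $T$ is concave.}
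Let $\eta$ be a smooth, even probability density on $\R$ supported in $(-\eps,\eps)$. For $\eps<s_i<\bar s_i-\eps$ set
\[
v_i(x)=\int_\R\min\{u_i(x),t\}\,\eta(t-s_i)\,dt\,.
\]
Then $v_i=s_i$ near $K_i$ and $v_i=u_i$ near infinity, while $u_i$ is harmonic outside $K_i$. So $v_i$ is smooth in $(x,s_i)$, and it is the potential of the smooth, compactly supported probability density $-\Delta v_i/c_N$. Write
\[
\theta_i=\partial_{s_i}v_i=\int_{-\infty}^{u_i-s_i}\eta(t)\,dt\,,\qquad\eta_i=\eta(u_i-s_i)\,,\qquad p_i=\nabla u_i\,.
\]
The functions $\theta_i$ and $\eta_i$ belong to ${\rm C}^\infty_c(\R^N)$, and $p_i$ will only be used on the support of $\eta_i$, which does not meet $K_i$. Differentiating, we find
\begin{equation}\label{ident}
-\Delta v_i=\eta_i|p_i|^2\,,\qquad\nabla\theta_i=\eta_i\,p_i\,,\qquad\partial_{s_i}\theta_i=-\eta_i\,.
\end{equation}
Let $T_\eps(s)$ be the value of $\Lambda$ on the three densities $-\Delta v_i/c_N$. Then $c_N^2T_\eps=(\Delta v_1*\Delta v_2*v_3)(0)$, and the same formula holds after any permutation of the indices. Denote by $\int_\Sigma$ the integral in $dx_1\,dx_2$ over $\{x_1+x_2+x_3=0\}$, where functions with index $i$ are evaluated at $x_i$. By~\eqref{ident},
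\begin{align*}
c_N^2\,\partial^2_{s_3s_3}T_\eps&=-(\Delta v_1*\Delta v_2*\eta_3)(0)=-\int_\Sigma\eta_1\eta_2\eta_3\,|p_1|^2|p_2|^2\,,\\
c_N^2\,\partial^2_{s_2s_3}T_\eps&=(\Delta v_1*\Delta\theta_2*\theta_3)(0)=\sum_{j=1}^N(\Delta v_1*\partial_j\theta_2*\partial_j\theta_3)(0)\\
&=-\int_\Sigma\eta_1\eta_2\eta_3\,|p_1|^2\,p_2\cdot p_3\,.
\end{align*}
The other second derivatives follow by symmetry. Hence, for $a\in\R^3$,
\[
c_N^2\,D^2T_\eps[a,a]=-\int_\Sigma\eta_1\eta_2\eta_3\sum_{\rm cyclic}\Big(a_3^2|p_1|^2|p_2|^2+2a_2a_3|p_1|^2\,p_2\cdot p_3\Big)\,.
\]
If none of the vectors $p_i$ vanishes, the cyclic sum equals
\[
|p_1|^2|p_2|^2|p_3|^2\,\bigg|\frac{a_1p_1}{|p_1|^2}+\frac{a_2p_2}{|p_2|^2}+\frac{a_3p_3}{|p_3|^2}\bigg|^2\,.
\]
Being a polynomial in the $p_i$, it is then non-negative for all their values. So $T_\eps$ is concave. As $\eps\searrow0$ we have $v_i\to\min\{u_i,s_i\}$ uniformly, so $T_\eps\to T$ in the interior of $Q$ by $(*)$, and $T$ is concave.

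If the $K_i$ are balls centered at the origin, then $T=T^*$ on $Q$. Letting their radii go to $0$, we obtain the concavity of $T^*$.

\step{II}{One has $T(\tau\bar s)/\tau\to T^*(\bar s)$ as $\tau\searrow0$.}
Let $\ell=\tau^{1/(N-2)}$, and denote by $\nu_\ell$ the image of a measure $\nu$ under $x\mapsto\ell x$. Then $U_{\nu_\ell}(x)=\tau^{-1}U_\nu(x/\ell)$, and $\Lambda$ is multiplied by $\tau^{-1}$ when its three arguments are rescaled in this way. Thus $T(\tau\bar s)/\tau$ is the value of $\Lambda$ on the measures $(\mu_i^{\tau\bar s_i})_\ell$, whose potentials are
\[
\min\big\{U_{(\mu_{K_i})_\ell},\,\bar s_i\big\}\,.
\]
The support of $(\mu_{K_i})_\ell$ shrinks to the origin. Therefore these potentials converge uniformly to $\min\{G,\bar s_i\}=U_{\sigma_{r(K_i)}}$, and they are harmonic outside a fixed ball. The claim follows from $(*)$.

\step{III}{Conclusion.}
The function $\tau\mapsto T(\tau\bar s)$ is concave and non-negative on $(0,1]$, so $T(\tau\bar s)\geq\tau T(\bar s)$. By Step~II we get $T(\bar s)\le T^*(\bar s)$, which is~\eqref{riesz}.
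\end{proof}

Applying~\eqref{riesz} to the sets $-K$, $L$ and $\overline{B_R}$, and recalling the definition of $W_R$, we obtain
\begin{equation}\label{pair}
\E_{W_R}(\mu_K,\mu_L)\geq\E_{W_R}(\sigma_{r(K)},\sigma_{r(L)})
\end{equation}
for all non-polar compact sets $K,L$ and all $R>0$.

\subsection{The decomposition into layers}\label{ss:layers}

The following lemma is a Newtonian counterpart of a formula of Buyarov and Rakhmanov~\cite{BR} for logarithmic equilibrium measures in an external field.

\begin{lemma}\label{layers}
Let $f\geq0$ be bounded, compactly supported and not a.e.\ zero, and let $A=\max U_f$. There are non-polar compact sets $K_t$, $0<t<A$, with $K_{t'}\subseteq K_t$ for $t<t'$, such that, as measures,
\begin{equation}\label{decomp}
f=\int_0^A\mu_{K_t}\,r(K_t)^{N-2}\,dt\,.
\end{equation}
\end{lemma}
\begin{proof}
The function $U=U_f$ is Lipschitz, say with constant $L$, and vanishes at infinity. For $0\le t\le A$, let $V_t$ be the infimum of the non-negative superharmonic functions $v\geq U-t$. Then $V_0=U$ and $V_A=0$, and for $t<t'$
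\begin{equation}\label{mono}
(U-t)^+\le V_t\le U\,,\qquad V_{t'}\le V_t\le V_{t'}+t'-t\,.
\end{equation}
If $v$ is a competitor, then so is $v(\cdot+z)+L|z|$ for every $z\in\R^N$. Hence $V_t$ is Lipschitz. It inherits the mean value inequality from the competitors, so it is superharmonic.

For $t>0$ the set $K_t=\{V_t=U-t\}$ is compact. The function $V_t$ is harmonic outside $K_t$, because its harmonic replacement in a small ball around a point not in $K_t$ is still a competitor. By~\eqref{mono}, at points of $K_{t'}$ we have $U-t\le V_t\le V_{t'}+t'-t=U-t$. Therefore $K_{t'}\subseteq K_t$, and
\[
D=\frac{V_t-V_{t'}}{t'-t}
\]
is a continuous function with values in $[0,1]$, equal to $1$ on $K_{t'}$ and vanishing at infinity.

The function $D$ is superharmonic outside $K_{t'}$, and it attains its maximum at each point of $K_{t'}$. So it is superharmonic in $\R^N$, whence $D\geq h_{K_{t'}}$. It is also harmonic outside $K_t$, so by the maximum principle it lies below every competitor for $h_{K_t}$. Thus
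\[
(t'-t)\,h_{K_{t'}}\le V_t-V_{t'}\le(t'-t)\,h_{K_t}\,.
\]
Since $h_{K_t}$ is monotone in $t$, summing over finer and finer partitions of $[t,A]$ gives $V_t=\int_t^Ah_{K_\tau}\,d\tau$. In particular $(U-t)^+\le(A-t)h_{K_t}$, so $K_t$ is not polar for $t<A$. Letting $t\searrow0$ we find $U=\int_0^Ah_{K_t}\,dt$. By (P2), taking the distributional Laplacian gives~\eqref{decomp}.
\end{proof}

\subsection{The symmetrization}

\begin{proof}[Proof of Theorem~A]
We may assume that $f$ is not a.e.\ zero. With the sets of Lemma~\ref{layers}, write $r_t=r(K_t)$ and $d\gamma=r_t^{N-2}\,dt$, so that $f=\int\mu_{K_t}\,d\gamma(t)$. We define the radial measure
\[
f^\#=\int_0^A\sigma_{r_t}\,d\gamma(t)\,,
\]
which has the same mass as $f$. If $f$ is supported in $\overline{B_L}$, then so is $\mu_{K_t}$ for a.e.\ $t$, and $L^{2-N}\le U_{\mu_{K_t}}(0)\le r_t^{2-N}$ by (P1). Hence $f^\#$ is supported in $\overline{B_L}$ too.

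\step{I}{The comparison of the energies.}
Given a Borel set $S\subseteq(0,\infty)$, let
\[
\nu=\int_{\{t:\,r_t\in S\}}\mu_{K_t}\,d\gamma(t)\,,\qquad\nu^\#=\int_{\{t:\,r_t\in S\}}\sigma_{r_t}\,d\gamma(t)\,.
\]
These two measures have the same mass. Moreover $\nu\le f$, and $\nu^\#$ is the restriction of $f^\#$ to $\{|x|\in S\}$. For $t\le t'$ we have $K_{t'}\subseteq K_t$ and $r_{t'}\le r_t$, so by (P1)
\[
\E_G(\mu_{K_t},\mu_{K_{t'}})=r_t^{2-N}=\E_G(\sigma_{r_t},\sigma_{r_{t'}})\,.
\]
Integrating this identity and~\eqref{pair} in $t$ and $t'$, we get
\begin{equation}\label{compare}
\E_G(\nu^\#)=\E_G(\nu)\,,\qquad\E_{W_R}(\nu^\#)\le\E_{W_R}(\nu)\quad\text{for all }R>0\,.
\end{equation}
The choice $S=(0,\infty)$, together with~\eqref{repr}, gives $\E_G(f^\#)=\E_G(f)$ and $\E_W(f^\#)\le\E_W(f)$.

\step{II}{The $L^\infty$ bound.}
The kernel $G_R=(G-R^{2-N})^+=G-R^{2-N}+W_R$ has integral $c_NR^2/(2N)$. By~\eqref{compare} and since $\nu\le f$,
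\[
\E_{G_R}(\nu^\#)\le\E_{G_R}(\nu)\le\frac{c_NR^2}{2N}\,\|f\|_{L^\infty}\,\nu^\#(\R^N)\,.
\]
On the other hand $G_R=G-G*\sigma_R$, and $\nu^\#$ has finite Coulomb energy. With the convention $\hat\mu(\xi)=\int e^{-ix\cdot\xi}\,d\mu(x)$, we thus have
\[
\E_{G_R}(\nu^\#)=\frac{c_N}{(2\pi)^N}\int_{\R^N}\frac{1-\hat\sigma_R(\xi)}{|\xi|^2}\,\big|\widehat{\nu^\#}(\xi)\big|^2\,d\xi\,.
\]
The quotient $2N(1-\hat\sigma_R(\xi))/(R^2|\xi|^2)$ is non-negative and tends to $1$ as $R\searrow0$. By Fatou's lemma and Plancherel's theorem, $\nu^\#\in L^2$ and $\|\nu^\#\|_{L^2}^2\le\|f\|_{L^\infty}\,\nu^\#(\R^N)$. For $S=(0,\infty)$ this says that $f^\#$ is an $L^2$ function. For a general $S$ it reads
\[
\int_{\{|x|\in S\}}f^\#\big(f^\#-\|f\|_{L^\infty}\big)\,dx\le0\,.
\]
Choosing for $S$ the set of radii where $f^\#>\|f\|_{L^\infty}$, we conclude that $f^\#\le\|f\|_{L^\infty}$ a.e.

\step{III}{The equality case.}
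Suppose that $\E_W(f^\#)=\E_W(f)$ for some $W$ satisfying {\bf(H)}. Since $\kappa>0$, by~\eqref{repr} and~\eqref{compare} we have $\E_{W_R}(f^\#)=\E_{W_R}(f)$ for a.e.\ $R$. By~\eqref{repr} again, equality holds also for the kernel $|x|^2$. Let us translate $f$ and the sets $K_t$ so that the barycenter of $f$ is the origin. Expanding $|y-x|^2$, we obtain $\int|x|^2f=\int|x|^2f^\#$, that is,
\[
\int_0^A\bigg(\int|x|^2\,d\mu_{K_t}-r_t^2\bigg)\,d\gamma(t)=0\,.
\]
By Jensen's inequality and (P1),
\[
\int|x|^2\,d\mu_{K_t}\geq\bigg(\int G\,d\mu_{K_t}\bigg)^{-\frac2{N-2}}\geq r_t^2\,,
\]
which is a case of the moment inequality of Clark and Laugesen~\cite{CL}. Both inequalities must then be equalities for a.e.\ $t$. For such $t$, the measure $\mu_{K_t}$ is concentrated on $\partial B_{r_t}$. Its energy is $r_t^{2-N}$, so it is the equilibrium measure $\sigma_{r_t}$ of that sphere. Hence $f=f^\#$.
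\end{proof}

\section{The proof of Theorem~B}\label{sec:B}

Theorem~A reduces the problem to radial densities. We now show that, among these, the Euler--Lagrange conditions have only one solution of each mass.

\subsection{The potential and the critical densities}

\begin{defin}
The \emph{potential} of $f\in\A_m$ is $\psi_f=\bar g*f$. We say that $f$ is \emph{critical} if it has compact support and there is $\lambda\in\R$ such that
\begin{equation}\label{EL}
f=1\ \text{ a.e.\ in }\{\psi_f<\lambda\}\,,\qquad f=0\ \text{ a.e.\ in }\{\psi_f>\lambda\}\,.
\end{equation}
\end{defin}

The next facts are standard, see~\cite{BCT,CFT,FL1}. We include a proof which also covers the kernels of Theorem~D.

\begin{prop}\label{exist}
Let $N\geq2$ and $\bar g=|x|^{-\alpha}+W$, where $0<\alpha<N$ and $W\geq0$ is continuous, radially non-decreasing and unbounded. Then $\E$ has a minimizer in $\A_m$, and every minimizer is critical. The minimum equals the infimum of $\E(\chi_E)$ among sets of volume $m$.
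\end{prop}
\begin{proof}
Let $\{f_j\}$ be a minimizing sequence. After a translation we have $\int Wf_j\le\E(f_j)/m$, so the sequence is tight. A weak* limit point belongs to $\A_m$, and it is a minimizer by lower semicontinuity.

Let $f$ be a minimizer. Take $\delta>0$ and two bounded sets $P\subseteq\{f\geq\delta\}$ and $P'\subseteq\{f\le1-\delta\}$ of equal measure, on which $\psi_f$ is bounded. Comparing $f$ with $f+\eps(\chi_{P'}-\chi_P)$ gives $\int_P\psi_f\le\int_{P'}\psi_f$. Since $\psi_f$ is finite a.e.\ in $\{f>0\}$, this proves~\eqref{EL} with $\lambda=\operatorname{ess\,inf}_{\{f<1\}}\psi_f$.

Let us check that $\lambda$ is finite. The set $C=\{\psi_f<\infty\}=\{W*f<\infty\}$ is convex, because $W(x-y)\le W(x'-y)+W(x''-y)$ whenever $x$ lies between $x'$ and $x''$. If $\lambda=\infty$, then $f=\chi_C$ a.e. So $C$ has finite positive measure, and is therefore bounded. But then $f$ has compact support and $C=\R^N$, a contradiction. Since $\psi_f\to\infty$ at infinity, \eqref{EL} now shows that $f$ has compact support.

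Finally, $f$ is the weak* limit in $L^\infty$ of characteristic functions of sets of volume $m$ contained in a fixed ball. Their energies converge to $\E(f)$ because $\bar g\in L^1_{\rm loc}$.
\end{proof}

\subsection{The support of radial critical densities}

We return to $\bar g=G+W$ with $W$ satisfying {\bf(H)}. For a compactly supported $f\in\A_m$, the function
\[
q_f=c_N^{-1}\,\Delta W*f
\]
is continuous and strictly positive, and $\Delta\psi_f=c_N(q_f-f)$. So $\psi_f\in W^{2,p}_{\rm loc}$ for all $p<\infty$, and in particular $\psi_f\in{\rm C}^1$. We identify radial functions with their profiles. If $f$ is radial, the divergence theorem gives
\begin{equation}\label{flux}
r^{N-1}\psi_f'(r)=(N-2)\int_{B_r}(q_f-f)\,dx\,.
\end{equation}
The following lemma adapts the argument of~\cite[Proposition~3.6]{CP} to the constrained problem.

\begin{lemma}\label{noholes}
Let $f$ be radial and critical, and let $R$ be the smallest radius with $\spt f\subseteq\overline{B_R}$. Then $\psi_f(R)=\lambda$ and $\psi_f\le\lambda$ in $B_R$. Moreover $f=q_f$ a.e.\ in $\{\psi_f=\lambda\}$. In particular, $f$ is bounded below in $B_R$ by a positive constant.
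\end{lemma}
\begin{proof}
By~\eqref{EL} and continuity, $\psi_f\le\lambda$ on $\spt f$ and $\psi_f\geq\lambda$ outside $\spt f$. Hence $\psi_f(R)=\lambda$. In the open set $\Omega=B_R\cap\{\psi_f>\lambda\}$ we have $f=0$, so $\psi_f$ is subharmonic there. As $\psi_f=\lambda$ on $\partial\Omega$, the set $\Omega$ is empty. The second derivatives of a $W^{2,p}_{\rm loc}$ function vanish a.e.\ on each level set (see~\cite[Section~2]{FL1}), so $f=q_f$ a.e.\ in $\{\psi_f=\lambda\}$. Thus $f\geq\min\{1,q_f\}$ a.e.\ in $B_R$.
\end{proof}

\subsection{The convexity of the radial problem}

We use a variant of McCann's displacement convexity~\cite{McC}, in which a sphere of radius $r$ is described by the variable $s=r^{2-N}$.

\begin{lemma}\label{Jconvex}
For $s=r^{2-N}$ and $s'=(r')^{2-N}$, let $J(s,s')=\E_W(\sigma_r,\sigma_{r'})$. Then $J$ is strictly convex and differentiable in $(0,\infty)^2$, and
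\begin{equation}\label{dJ}
\partial_sJ(s,s')=-c_N^{-1}\int_{B_r}\Delta W*\sigma_{r'}\,dx\,.
\end{equation}
\end{lemma}
\begin{proof}
By~\eqref{repr} we have $J=\int_0^\infty J_R\,\kappa(R)\,dR$, where $J_R(s,s')=R^{2-N}-T^*(s,s',R^{2-N})$ is convex by Proposition~\ref{three}. If $J$ were affine on a segment, then so would be $J_R$ for a.e.\ $R$. The same would then hold for the function $J$ corresponding to the kernel $|x|^2$. But this function is $s^{-2/(N-2)}+(s')^{-2/(N-2)}$, which is strictly convex.

The number $J(s,s')$ is the value on $\partial B_r$ of the continuous radial function $W*\sigma_{r'}$, whose Laplacian is in $L^1_{\rm loc}$. The divergence theorem gives~\eqref{dJ}. By symmetry both partial derivatives exist, and a convex function with this property is differentiable.
\end{proof}

\begin{prop}\label{suff}
Let $f_0,f_1\in\A_m$ be radial and compactly supported. If $f_0$ is critical and $f_1\neq f_0$, then $\E(f_1)>\E(f_0)$.
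\end{prop}
\begin{proof}
Write $\psi=\psi_{f_0}$ and $q=q_{f_0}$, and let $R$ and $\lambda$ be as in Lemma~\ref{noholes} for $f_0$.

\step{I}{The tangent inequality.}
For $0<t<m$ and $i=0,1$, let $r_i(t)$ be the smallest radius such that $\int_{B_{r_i(t)}}f_i=t$, and let $s_i=r_i^{2-N}$. Then $f_i=\int_0^m\sigma_{r_i(t)}\,dt$. The function $s_i$ is decreasing, and it is integrable because $\omega_Nr_i(t)^N\geq t$. Since $\E_G(\sigma_r,\sigma_{r'})=\min\{s,s'\}$, we have
\[
\E(f_i)=2\int_0^mt\,s_i(t)\,dt+\int_0^m\!\!\int_0^mJ\big(s_i(t),s_i(t')\big)\,dt\,dt'\,.
\]
The first term is linear in $s_i$. As $s_1\neq s_0$ on a set of positive measure, Lemma~\ref{Jconvex} gives
\[
\E(f_1)-\E(f_0)>2\int_0^m\big(s_1(t)-s_0(t)\big)\bigg(t-\int_{B_{r_0(t)}}q\,dx\bigg)\,dt\,.
\]
By~\eqref{flux}, the last bracket equals $-r_0^{N-1}\psi'(r_0)/(N-2)$. By Lemma~\ref{noholes}, the function $M(r)=\int_{B_r}f_0$ is strictly increasing on $(0,R)$, with inverse $r_0$. We substitute $t=M(r)$ and set $\varrho(r)=r_1(M(r))$, obtaining
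\begin{equation}\label{tangent}
\E(f_1)-\E(f_0)>\frac{2N\omega_N}{N-2}\int_0^R\psi'(r)\,Y(r)\,f_0(r)\,dr\,,
\end{equation}
where $Y(r)=r^N-r^{2N-2}\varrho(r)^{2-N}$. Since $f_0$ is bounded below in $B_R$ and $f_1\le1$, we have $\varrho(r)\geq cr$ for some $c>0$. So $Y$ is bounded, and $Y(r)\to0$ as $r\searrow0$.

\step{II}{The integral in~\eqref{tangent} is non-negative.}
By Lemma~\ref{noholes}, the points of $(0,R)$ where $\psi=\lambda$ are maximum points, so $\psi'=0$ there. It remains to consider a connected component $(a,b)$ of $\{r\in(0,R):\,\psi(r)<\lambda\}$. On it $f_0=1$. Moreover $\psi(b)=\lambda$, and either $\psi(a)=\lambda$ or $a=0$.

For $a<r<r'<b$, the constraint $f_1\le1$ gives
\[
|B_{r'}\setminus B_r|=M(r')-M(r)=\int_{B_{\varrho(r')}\setminus B_{\varrho(r)}}f_1\,dx\le|B_{\varrho(r')}\setminus B_{\varrho(r)}|\,.
\]
In other words, $d(r)=\varrho(r)^N-r^N$ is non-decreasing in $(a,b)$. With $p=(N-2)/N$ we can write $Y(r)=H(r^N,d(r))$, where
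\[
H(v,d)=v-v^{1+p}(v+d)^{-p}\qquad\text{for }v>0,\ v+d>0\,.
\]
The function $H$ is increasing in $d$. It is also non-decreasing in $v$: setting $z=v/(v+d)$, the weighted arithmetic--geometric mean inequality gives
\[
\partial_vH=1-(1+p)z^p+pz^{1+p}\geq0\,.
\]
Therefore $Y$ is non-decreasing in $(a,b)$. Since $(\lambda-\psi)Y$ tends to $0$ at both endpoints, an integration by parts yields
\[
\int_a^b\psi'\,Y\,dr=\int_{(a,b)}(\lambda-\psi)\,dY\geq0\,.
\]
Summing over the components and using~\eqref{tangent}, we conclude.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Proposition~\ref{exist} minimizers exist, and each minimizer $f$ is critical. By Theorem~A we have $f^\#\in\A_m$, and $\E(f^\#)<\E(f)$ unless $f$ is radial around some point. So every minimizer is radial up to a translation. Two radial minimizers coincide by Proposition~\ref{suff}, and the support is a ball by Lemma~\ref{noholes}.
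\end{proof}

From now on $f_m$ is centered at the origin. Proposition~\ref{suff}, applied with $f_m$ as the competitor, also shows that
\begin{equation}\label{only}
f_m\text{ is the only radial critical density in }\A_m\,.
\end{equation}

\section{The proof of Theorem~C}\label{sec:C}

In this section $W(x)=|x|^\beta$, so that $q_f$ is a positive multiple of $|x|^{\beta-2}*f$. In view of~\eqref{only}, to identify $f_m$ it is enough to exhibit a radial critical density. We need two monotonicity properties.
\begin{itemize}
\item[(Q1)] If $\beta>2$ and $f\in\A_m$ is radial with compact support, then $q_f$ is strictly increasing in $r$. Indeed, $\Delta|x|^{\beta-2}=(\beta-2)(\beta+N-4)|x|^{\beta-4}>0$, so $q_f$ is radial and strictly subharmonic.
\item[(Q2)] If $\beta<2$ and $f\in\A_m$ is radially non-increasing, then $q_f$ is continuous and strictly decreasing in $r$, tends to $0$ at infinity, and is not integrable. The monotonicity holds because $|x|^{\beta-2}$ is strictly radially decreasing, as one sees by reflecting across the hyperplane bisecting two points of a ray. The other claims are immediate.
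\end{itemize}

\subsection{The position of the solid region}

\begin{lemma}\label{structure}
Let $\beta\neq2$, $q=q_{f_m}$ and $\spt f_m=\overline{B_R}$. There is $a\in[0,R]$ with the following properties.
\begin{enumerate}
\item If $\beta>2$, then $q$ is strictly increasing, $f_m=q<1$ a.e.\ in $B_a$, and $f_m=1$ a.e.\ in $B_R\setminus B_a$.
\item If $\beta<2$, then $q$ is strictly decreasing, $f_m=1$ a.e.\ in $B_a$, and $f_m=q<1$ a.e.\ in $B_R\setminus B_a$.
\end{enumerate}
In both cases, $q(a)<1$ if $0<a<R$.
\end{lemma}
\begin{proof}
We treat the two ranges of $\beta$ separately.

\step{I}{The case $\beta>2$.}
Let $\psi=\psi_{f_m}$, and let $(a,b)$ be a component of $\{r\in(0,R):\,\psi(r)<\lambda\}$. Either $a=0$ or $\psi'(a)=0$, so by~\eqref{flux}
\begin{equation}\label{shell}
r^{N-1}\psi'(r)=(N-2)\int_{B_r\setminus B_a}(q-1)\,dx\qquad\text{for }a<r\le b\,.
\end{equation}
If $b<R$, then $\psi'(b)=0$. By (Q1) and~\eqref{shell} we would have $\psi'<0$ in $(a,b)$, against $\psi(a)\le\lambda=\psi(b)$. Hence the set $\{r\in(0,R):\,\psi(r)<\lambda\}$ is an interval $(a,R)$, where we put $a=R$ if it is empty.

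By Lemma~\ref{noholes} we have $f_m=q$ a.e.\ in $B_a$. So $q\le1$ there, and the inequality is strict by (Q1). If $0<a<R$ and $q(a)=1$, then~\eqref{shell} gives $\psi'>0$ in $(a,R)$, against $\psi(a)=\psi(R)$.

\step{II}{The case $\beta<2$.}
Let $f$ minimize $\E$ among the radially non-increasing elements of $\A_m$. It exists by the argument of Proposition~\ref{exist}. No translation is needed here, because $|y-x|\geq|x|$ when $x\cdot y\le0$, so that $\E(f)\geq\frac m2\int Wf$ for radial densities. We shall prove that $f=f_m$.

By (Q2), if $q_f(0)>1$ there is a unique $b>0$ such that the mean of $q_f$ on $B_b$ is $1$. Otherwise we put $b=0$. Then $q_f(r)<1$ for $r>b$, and also for $r=b$ if $b>0$. Since $q_f$ is not integrable, we can choose $R'$ so that
\[
\tilde f=\big(\chi_{B_b}+q_f\,\chi_{\R^N\setminus B_b}\big)\chi_{B_{R'}}\in\A_m\,.
\]
The radial function $\varphi=U_{\tilde f}+W*f$ satisfies $r^{N-1}\varphi'(r)=(N-2)\int_{B_r}(q_f-\tilde f)$. So $\varphi$ is non-decreasing, and it is constant on $[b,R']$ if $b<R'$. With $\lambda=\varphi(R')$, we deduce
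\begin{equation}\label{ELtilde}
\tilde f=1\ \text{ in }\{\varphi<\lambda\}\,,\qquad\tilde f=0\ \text{ in }\{\varphi>\lambda\}\,.
\end{equation}
Expanding the two quadratic forms, we get
\[
\E(\tilde f)-\E(f)=2\int(\varphi-\lambda)(\tilde f-f)\,dx-\E_G(\tilde f-f)+\E_W(\tilde f-f)\,.
\]
The first term is non-positive by~\eqref{ELtilde}, and the second is negative unless $\tilde f=f$. The third is non-positive, because $\tilde f-f$ has zero mean and
\[
|x|^\beta=c\int_{\R^N}\big(1-\cos(x\cdot\xi)\big)|\xi|^{-N-\beta}\,d\xi
\]
with $c>0$ for $0<\beta<2$. Since $\tilde f$ is radially non-increasing, the minimality of $f$ forces $\tilde f=f$. Then $\varphi=\psi_f$, and $f$ is critical by~\eqref{ELtilde}. By~\eqref{only} we have $f=f_m$, and the claim holds with $R=R'$ and $a=\min\{b,R\}$.
\end{proof}

\subsection{The solid threshold}

\begin{lemma}\label{ball}
The density $\chi_{B_R}$ is critical if and only if $R\geq R_2$.
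\end{lemma}
\begin{proof}
Let $\psi$ and $q$ correspond to $\chi_{B_R}$. Criticality means that $\psi\le\psi(R)$ in $[0,R]$ and $\psi\geq\psi(R)$ in $[R,\infty)$. In particular it requires both $\psi'(R)\geq0$ and $\psi(0)\le\psi(R)$. By~\eqref{flux}, for $0<r\le R$ the sign of $\psi'(r)$ is that of the mean of $q-1$ on $B_r$, while $r^{N-1}\psi'(r)$ is increasing for $r\geq R$.

If $\beta\le2$, this mean is non-increasing in $r$, by (Q2) or because $q$ is constant. So $\psi'(R)\geq0$ implies $\psi'\geq0$ everywhere. Hence $\chi_{B_R}$ is critical if and only if $\psi'(R)\geq0$.

If $\beta>2$, the mean is strictly increasing by (Q1). So in $(0,R]$ the derivative $\psi'$ changes sign at most once, from negative to positive. If $\psi(0)\le\psi(R)$, then $\psi'(R)>0$ and $\psi\le\psi(R)$ in $[0,R]$. Hence $\chi_{B_R}$ is critical if and only if $\psi(0)\le\psi(R)$.

It remains to make these conditions explicit. For $|x|\le1$,
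\[
\psi(Rx)=\frac{\omega_NR^2}2\big(N-(N-2)|x|^2\big)+R^{N+\beta}\phi(x)\,,\qquad\phi(x)=\int_{B_1}|x-y|^\beta\,dy\,.
\]
We have $\phi(0)=N\omega_N/(N+\beta)$. In polar coordinates centered at ${\rm e}_1$,
\[
\phi(1)=\int_{\mathbb S^{N-1}}\frac{(2\theta_1^+)^{N+\beta}}{N+\beta}\,d\theta=\Phi\,,
\]
where the value in~\eqref{defPhi} comes from a Beta integral, and
\[
\phi'(1)=\beta\int_{\mathbb S^{N-1}}\theta_1\,\frac{(2\theta_1^+)^{N+\beta-1}}{N+\beta-1}\,d\theta=\frac{\beta(N+\beta)\,\Phi}{2(N+\beta-1)}\,.
\]
The condition $\psi'(R)\geq0$ reads $R^{N+\beta-2}\phi'(1)\geq(N-2)\omega_N$. The condition $\psi(0)\le\psi(R)$ reads $R^{N+\beta-2}(\phi(1)-\phi(0))\geq(N-2)\omega_N/2$. These give the two lines of~\eqref{defm2}.
\end{proof}

\subsection{The liquid threshold and the conclusion}

Here we use the main result of~\cite{CP}. Our kernel is subharmonic outside the origin, and~\cite[Theorems~A and~B\,(3), Proposition~3.2]{CP} apply to it (see also~\cite{CDM}). They provide a radial, \emph{bounded}, compactly supported probability density $f_*$ and a constant $\lambda_*$ such that
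\begin{equation}\label{fstar}
\psi_{f_*}=\lambda_*\ \text{ a.e.\ in }\{f_*>0\}\,,\qquad\psi_{f_*}\geq\lambda_*\ \text{ a.e.\ in }\R^N\,.
\end{equation}

\begin{proof}[Proof of Theorem~C]
By Lemma~\ref{noholes}, $f_m$ can be a characteristic function only if it is that of a ball. By~\eqref{only} and Lemma~\ref{ball}, this happens exactly when $m\geq m_2$. This proves~(3). By Proposition~\ref{exist}, a set $E$ of volume $m$ is optimal if and only if $\chi_E$ is a minimizer in $\A_m$. So the assertion about sets follows as well.

Let $m_1=1/\|f_*\|_{L^\infty}$. For $m\le m_1$, the density $mf_*$ belongs to $\A_m$ and is critical by~\eqref{fstar}, so $f_m=mf_*$. Moreover, by~\eqref{fstar} and Lemma~\ref{noholes}, $f_m=q_{f_m}$ a.e.\ in its support.

If $\beta=2$, then $q_{f_m}\equiv2m/((N-2)\omega_N)=m/m_2$. Hence $m_1=m_2$, claim~(1) holds, and claim~(2) is empty.

Let now $\beta\neq2$. Then $q_{f_m}$ is strictly monotone by Lemma~\ref{structure}, so $f_m<1$ a.e.\ for every $m\le m_1$. This proves~(1). In particular $f_{m_1}$ is not a characteristic function, so $m_1<m_2$.

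Conversely, suppose that $f_m<1$ a.e.\ for some $m$. By~\eqref{EL} the set $\{\psi_{f_m}<\lambda\}$ is null, so $(m'/m)f_m$ is critical for every $0<m'\le m$. Taking $m'\le m_1$ and using~\eqref{only}, we get $f_m=mf_*$, whence $m\le m_1$. Therefore, for $m_1<m<m_2$, the density $f_m$ is neither a characteristic function nor a.e.\ smaller than $1$. In Lemma~\ref{structure} we must then have $0<a<R$, and~(2) follows.
\end{proof}

\begin{remark}
For $N=3$ and $\beta=1$ both thresholds are elementary. Here $-\Delta q_f=2f$, so $f_{m_1}=q_{f_{m_1}}=\sin(\sqrt2\,r)/(\sqrt2\,r)$ on the support $\overline{B_R}$. The function $q_{f_{m_1}}$ is positive, of class ${\rm C}^1$, and a multiple of $1/r$ outside $B_R$. This forces $\sqrt2\,R=\pi/2$. The intermediate phase is thus $\sqrt2\,\pi<m<5\sqrt5\,\pi/6$.
\end{remark}

\section{The proof of Theorem~D}\label{sec:D}

In this last section $N\geq2$, and $\bar g$ is given by~\eqref{prototype} with $\alpha\geq N-1$. By comparing a minimizer with its translates, we show that it is too regular to be a characteristic function.

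\begin{proof}[Proof of Theorem~D]
Let $f$ be a minimizer in $\A_m$, which has compact support by Proposition~\ref{exist}. Write $F(x)=|x|^{-\alpha}$, $V=|x|^\beta*f$ and $f^z=f(\cdot-z)$. Since $(f+f^z)/2\in\A_m$ and $\E(f^z)=\E(f)$, minimality gives $\E_{\bar g}(f,f^z)\geq\E(f)$. That is,
\[
\E_F(f)-\E_F(f,f^z)\le\int\big(V(x+z)-V(x)\big)f(x)\,dx\,.
\]
We average this inequality over $|z|=\eps\le1$. The function $\Delta V=\beta(\beta+N-2)|x|^{\beta-2}*f$ is locally bounded, so $V*\sigma_\eps-V\le C\eps^2$ on $\spt f$. Since $\hat F$ is a positive multiple of $|\xi|^{\alpha-N}$, we obtain
\[
\int_{\R^N}\frac{1-\hat\sigma_\eps(\xi)}{\eps^2}\,|\xi|^{\alpha-N}|\hat f(\xi)|^2\,d\xi\le C'
\]
with $C'$ independent of $\eps$. By Fatou's lemma, $\int|\xi|^{\alpha-N+2}|\hat f|^2\,d\xi<\infty$. As $\alpha-N+2\geq1$ and $f\in L^2$, we deduce that $f\in H^{1/2}(\R^N)$, that is,
\begin{equation}\label{half}
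\int_{\R^N}\frac{\|f^z-f\|_{L^2}^2}{|z|^{N+1}}\,dz<\infty\,.
\end{equation}
Suppose that $f$ is a characteristic function. Then $d(z)=\|f^z-f\|_{L^2}^2=\|f^z-f\|_{L^1}$ is subadditive in $z$. Fix $L$ larger than the diameter of $\spt f$. For $0<|z|\le L$, let $n$ be the smallest integer with $n|z|\geq L$. Then $n\le2L/|z|$, and $n\,d(z)\geq d(nz)=2m$. Hence $d(z)\geq m|z|/L$, which contradicts~\eqref{half}.

So no minimizer in $\A_m$ is a characteristic function. By Proposition~\ref{exist}, there is then no minimizer among sets of volume $m$.
\end{proof}

\end{document}
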